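\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A triangular form for Laplacian matrices of tree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rooted spanning trees of a strongly connected directed graph $G$ are the vertices of a directed graph $\cT G$, to which every Schr\"odinger operator on $G$ can be lifted. Biane and Chapuy proved that the determinant of the lift is a product of principal minors of the original operator, with multiplicities given by an exploration algorithm. We give a short proof by elementary linear algebra. For each set of edges and each root, take the indicator function of the trees which have this root and contain these edges. A basis extracted greedily from these functions makes the lift block triangular, and the diagonal blocks are principal submatrices of the original operator. One dimension count then identifies the multiplicities.
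\end{abstract}

\maketitle

\section{Introduction}

By the matrix-tree theorem, the principal minors of the Laplacian of a directed graph $G$ enumerate its rooted spanning forests. Its probabilistic companion, the Markov chain tree theorem, was proved in \cite{AT} by letting a random walk on $G$ carry along a spanning tree rooted at its current position. The moves of this tree define the \emph{tree graph} $\cT G$. Biane \cite{B} conjectured that the spanning trees of $\cT G$ are in turn enumerated by a product of Laplacian minors of $G$. Biane and Chapuy \cite{BC} deduced this from the formula
\begin{equation}\label{eq:main}
\det(\cL)=\prod_{W}\det(L_W)^{m(W)}.
\end{equation}
Here $L$ is a Schr\"odinger operator on $G$, $\cL$ is its lift to $\cT G$, and $W$ runs over the strongly connected sets of vertices. The exponent $m(W)$ counts the trees, with a given root in $W$, on which an exploration algorithm returns $W$.

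The proof in \cite{BC} shows that the minors are irreducible, builds for each $W$ an invariant space of signed measures and a quotient of it, and compares degrees. The simplest earlier proof that we know is due to Chewi and Anantharam \cite{CA}. Like the work of Athanasiadis \cite{An} on adjacency matrices, it counts closed walks. It expands the determinants as zeta functions, obtains the exponents by inversion over the poset of strongly connected sets, and uses two bijections with forests, one for lifted walks and one for the algorithm.

We prove \eqref{eq:main} by a change of basis. The indicator functions of the events ``the root is $w$ and the tree contains the set of edges $f$'' are transformed by $\cL$ just as the vertices $w$ are transformed by $L$, up to terms in which $f$ has lost an edge. Discarding the redundant functions therefore makes $\cL$ block triangular, and there is no need to know which functions are redundant. This already gives a factorization whose exponents are nonnegative and involve no choice of root, which is enough for Biane's conjecture. The algorithm enters only afterwards, in one dimension count. The proof needs no irreducibility, no enumeration of walks, no power series and no inversion, and it quotes no result on trees. It also gives more than the determinant: the basis consists of $\{0,1\}$-valued functions and serves for all weights at once.

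Several ingredients have precedents. Filtering functions by products of indicators is an idea of Varchenko and Gelfand \cite{VG}, which Denham \cite{D} applied to random walks on hyperplane arrangements. The greedy extraction is the usual selection of standard monomials. The ideas taken from \cite{BC,CA} for the dimension count are indicated in Section~\ref{sec:mult}.

Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:formula} recalls the approach by closed walks, describes the algorithm and states the results, which are proved in Section~\ref{sec:proof}. Sections~\ref{sec:multiple} and~\ref{sec:examples} deal with multiple edges and with two examples.

\section{Directed graphs and tree graphs}\label{sec:defs}

\subsection{Directed graphs}
Let $G=(V,E)$ be a finite, strongly connected directed graph without loops or multiple edges. An edge $e$ leaves its source $s(e)$ and enters its target $t(e)$. A nonempty set $W\subseteq V$ is \emph{strongly connected} when the subgraph induced on it is. The \emph{components} of a set $X\subseteq V$ are its maximal strongly connected subsets.

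\subsection{Laplacian matrix and Schr\"odinger operators}
Take indeterminates $x_e$ for $e\in E$ and $y_v$ for $v\in V$. All vector spaces are over the field $\mathbb{C}(x,y)$. The \emph{Laplacian} $Q$ and the \emph{Schr\"odinger operator} $L$ are the $V\times V$ matrices given by
\[
Q_{uv}=\sum_{e:\,u\to v}x_e\quad(u\neq v),\qquad
Q_{vv}=-\sum_{e:\,s(e)=v}x_e,\qquad
L=Q+\operatorname{diag}(y_v).
\]
We write $Q_X$ and $L_X$ for the principal submatrices indexed by $X\subseteq V$. The components of $X$ can be listed so that all edges between them go forward. Hence $L_X$ is block triangular, with one diagonal block $L_W$ for each component $W$ of $X$.

\subsection{Spanning trees}
A \emph{forest rooted in} $U\subseteq V$ is a set of edges without cycle, in which no edge leaves a vertex of $U$ and exactly one edge leaves each other vertex. For $U=\{w\}$ it is a \emph{spanning tree with root} $w$, or simply a \emph{tree}. Let $T_w$ be the set of trees with root $w$, and $\cT V$ the set of all trees.

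\subsection{The tree graph}
Let $\ba\in T_u$ and let $e$ be an edge leaving $u$. Adding $e$ to $\ba$ and removing the edge of $\ba$ which leaves $t(e)$ produces a tree $\ba\cdot e$ with root $t(e)$. The \emph{tree graph} $\cT G$ has vertex set $\cT V$ and an edge $\ba\to\ba\cdot e$ of weight $x_e$ for each such pair. A tree with root $u$ receives the potential $y_u$. We denote by $\cQ$ and $\cL$ the Laplacian and the Schr\"odinger operator of $\cT G$ for these weights. Thus, for a function $h$ on $\cT V$,
\begin{equation}\label{eq:lift}
(\cL h)(\ba)=L_{uu}\,h(\ba)+\sum_{e:\,s(e)=u}x_e\,h(\ba\cdot e)
\qquad(\ba\in T_u).
\end{equation}

\section{The formula for the determinant of the Schr\"odinger operator}\label{sec:formula}

\subsection{Closed walks, according to Athanasiadis and Chewi--Anantharam}
A closed walk in $G$ with vertex set $S$ has $k(S)$ closed lifts to $\cT G$, where $k(S)$ is the number of forests rooted in $S$. By counting closed walks and using inclusion-exclusion, Athanasiadis \cite{An} determined the spectrum of the adjacency matrix of $\cT G$, with multiplicities given by signed sums. Chewi and Anantharam \cite{CA} obtain \eqref{eq:main} with exponents defined by the recursion $m'(S)=k(S)-\sum_{W\supsetneq S}m'(W)$ over strongly connected sets. They then show that the multiplicities of \cite{BC} satisfy the same recursion. None of these facts is used below.

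\subsection{The exploration algorithm}\label{sec:algo}
Fix a total ordering of $V$. The following is the breadth first search of \cite[Section 3.2]{BC}, with its queue of edges replaced by the equivalent priority rule.

\begin{quote}
\textbf{Input:} a tree $\ba\in T_w$.

\smallskip\noindent
\textbf{Initialization:} $w$ is \emph{explored}, all other vertices are \emph{unseen}.

\smallskip\noindent
\textbf{Iteration:} as long as there are edges from an unseen vertex to an explored one, select among them the edge $e$ whose target was explored first, breaking ties by smallest source. If $e\in\ba$, the edge is \emph{accepted} and $s(e)$ becomes explored. Otherwise the edge is \emph{rejected} and $s(e)$ becomes \emph{erased}.

\smallskip\noindent
\textbf{Output:} the set $\phi(\ba)$ of explored vertices, and the component $\psi(\ba)$ of $w$ in $\phi(\ba)$.
\end{quote}

\begin{definition}
For $W$ strongly connected and $w\in W$, we put
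\[
m(W,w)=\#\{\ba\in T_w:\psi(\ba)=W\}.
\]
\end{definition}

\subsection{Main result}
The next statement contains Definition-Lemma 3.4 and Theorem 3.5 of \cite{BC}.

\begin{theorem}\label{thm:main}
The number $m(W)=m(W,w)$ is the same for all $w\in W$ and all orderings of $V$. There is a basis of $\{0,1\}$-valued functions on $\cT V$ in which $\cL$ is block triangular, with diagonal blocks consisting of $m(W)$ copies of $L_W$ for each strongly connected $W\subseteq V$. In particular,
\[
\det(\cL)=\prod_{\substack{W\subseteq V\\ W\ \mathrm{s.c.}}}\det(L_W)^{m(W)}.
\]
\end{theorem}

The weight of a forest is the product of the weights of its edges. Let $\Psi_U$ be the total weight of the forests of $G$ rooted in $U$, and let $F_G$ and $F_{\cT G}$ be the total weights of the spanning trees of $G$ and of $\cT G$.

\begin{cor}[{\cite[Theorem 3.6]{BC}}]\label{cor:trees}
We have
\[
F_{\cT G}=F_G\prod_{\substack{W\subsetneq V\\ W\ \mathrm{s.c.}}}(\Psi_{V\setminus W})^{m(W)}.
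\]
\end{cor}

\section{Proof of the main results}\label{sec:proof}

\subsection{Indicator functions}
For $f\subseteq E$ and $w\in V$, let $[f,w]$ be the function on $\cT V$ equal to $1$ on the trees which have root $w$ and contain $f$, and to $0$ on the others. Let $Z(f)$ be the set of vertices which are not the source of an edge of $f$. Note that $[f,w]=0$ unless $w\in Z(f)$.

\begin{lemma}\label{lem:action}
For $w\in Z(f)$,
\[
\cL[f,w]=L_{ww}\,[f,w]+\sum_{e:\,t(e)=w}x_e\,[f\setminus\{e\},s(e)].
\]
\end{lemma}

\begin{proof}
In \eqref{eq:lift}, the tree $\ba\cdot e$ has root $w$ exactly when $t(e)=w$. The edge removed from $\ba$ then leaves $w$, so it is not in $f$. Hence $f\subseteq\ba\cdot e$ if and only if $f\setminus\{e\}\subseteq\ba$.
\end{proof}

\subsection{The invariant subspaces}
Fix a total order $<$ on the subsets of $E$ in which every set comes after its proper subsets. For a given $w$, the functions $[f,w]$ span the functions supported on $T_w$, because $[\ba,w]$ is the indicator of the single tree $\ba\in T_w$. Go through them in increasing order of $f$, and keep those which are not linear combinations of the earlier ones. This gives a basis of the functions supported on $T_w$. Doing so for every $w$ gives a basis of the functions on $\cT V$. Put
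\[
R(f)=\{w\in V:[f,w]\text{ is kept}\},\qquad
\cE_f=\operatorname{span}\{[g,v]:g<f,\ v\in V\}.
\]
By construction $R(f)\subseteq Z(f)$, the space $\cE_f$ is spanned by the basis elements $[g,v]$ with $g<f$, and $[f,w]\in\cE_f$ if and only if $w\notin R(f)$.

\begin{lemma}\label{lem:triangular}
In this basis $\cL$ is block triangular, with diagonal blocks $L_{R(f)}$, $f\subseteq E$. Moreover, no edge of $G$ goes from $R(f)$ to $Z(f)\setminus R(f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:action}, each $\cE_f$ is invariant under $\cL$. If $e\in f$, then both $[f\setminus\{e\},s(e)]$ and $[f,s(e)]=0$ lie in $\cE_f$. So, modulo $\cE_f$, we may replace $f\setminus\{e\}$ by $f$ in every term of Lemma~\ref{lem:action}. Dropping the $[f,u]$ which lie in $\cE_f$, we get
\[
\cL[f,w]\equiv\sum_{u\in R(f)}L_{uw}\,[f,u]\pmod{\cE_f}
\qquad\text{for all }w\in Z(f).
\]
For $w\in R(f)$ this is the first assertion. For $w\in Z(f)\setminus R(f)$ the left side lies in $\cE_f$, so $L_{uw}=0$ for all $u\in R(f)$. This is the second assertion.
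\end{proof}

Now split each $R(f)$ into its components. The diagonal blocks become matrices $L_W$ with $W$ strongly connected, and $L_W$ occurs
\begin{equation}\label{eq:n}
n(W)=\#\{f\subseteq E: W\text{ is a component of }R(f)\}
\end{equation}
times. We have proved that $\det(\cL)=\prod_W\det(L_W)^{n(W)}$. It remains to recognize $n(W)$ as $m(W,w)$.

\subsection{The multiplicities and proof of Theorem~\ref{thm:main}}\label{sec:mult}
Fix $w\in V$. When $w\in R(f)$, let $X(f)$ be the set of vertices from which $w$ can be reached by a path lying in $Z(f)$. For $X\subseteq V$, put
\[
\cA_X=\{\ba\in T_w:\phi(\ba)=X\},\qquad
\cB_X=\{f\subseteq E: w\in R(f),\ X(f)=X\}.
\]

\begin{lemma}\label{lem:count}
For every $X\subseteq V$ we have $|\cB_X|=|\cA_X|$.
\end{lemma}

\begin{proof}
Summed over $X$, both sides give $|T_w|$, since the kept $[f,w]$ form a basis of the functions on $T_w$. So it suffices to prove $|\cB_X|\le|\cA_X|$, and we may assume $\cB_X\neq\emptyset$. Then $w\in X$, and every vertex of $X$ has a path to $w$ inside $X$.

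Run the algorithm from $w$ with the test ``$e\in\ba$'' replaced by ``$s(e)\in X$''. No vertex of $X$ is erased, so the search follows these paths backwards and explores exactly $X$. The accepted edges form a spanning tree $\bb$ of $X$ with root $w$. The rejected edges form a set $D$; they go from $V\setminus X$ to $X$ and have distinct sources. A tree of $T_w$ which contains $\bb$ and avoids $D$ produces this same run, so it belongs to $\cA_X$.

For $f\in\cB_X$ define a function on $T_w$ by
\[
h_f(\ba)=\prod_{e\in f}\bigl(\mathbf 1_{e\in\ba}-\mathbf 1_{e\in D}\bigr).
\]
Expanding the product gives the basis element $[f,w]$ plus an element of $\cE_f$, so the $h_f$ are linearly independent. Consider a tree $\ba\in T_w$.
\begin{itemize}
\item Suppose $\ba$ contains an edge $d\in D$. Its source is outside $X=X(f)$ and its target is inside, so $s(d)\notin Z(f)$: some $e\in f$ leaves $s(d)$. Both in $\ba$ and in $D$, the only edge leaving $s(d)$ is $d$. Hence the factor indexed by $e$ vanishes, and $h_f(\ba)=0$ for all $f\in\cB_X$.
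\item Suppose $\ba$ avoids $D$. Replace its edges with source in $X$ by those of $\bb$. Every vertex still leads to $X$, and from there to $w$, so the result is a tree $\ba'$, and $\ba'\in\cA_X$. Since $X\subseteq Z(f)$, we have $h_f(\ba)=h_f(\ba')$ for all $f\in\cB_X$.
\end{itemize}
Thus a linear combination of the $h_f$ which vanishes on $\cA_X$ vanishes on all of $T_w$. The restrictions of the $h_f$ to $\cA_X$ are therefore independent, and $|\cB_X|\le|\cA_X|$.
\end{proof}

A run with forced acceptances also appears in \cite{CA}. The $h_f$ are counterparts, for functions, of the signed measures attached to the rejected edges in \cite[Section 4.5]{BC}, where inequalities are likewise turned into equalities by comparing totals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $w\in R(f)$, and let $C$ be the component of $w$ in $Z(f)$. Then $C\subseteq X(f)$ by definition, and $C\subseteq R(f)$ by the second assertion of Lemma~\ref{lem:triangular}. As $X(f)$ and $R(f)$ are subsets of $Z(f)$, the component of $w$ in each of them is $C$. Hence, for any strongly connected $W$ containing $w$, Lemma~\ref{lem:count} gives
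\[
n(W)=\sum_X|\cB_X|=\sum_X|\cA_X|=m(W,w),
\]
where $X$ runs over the sets having $W$ as a component. The definition \eqref{eq:n} of $n(W)$ involves neither $w$ nor the ordering of $V$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
We argue as in \cite{BC}. Replacing $x_e$ by $-x_e$ and $y_v$ by $z$ in Theorem~\ref{thm:main} gives
\[
\det(zI-\cQ)=\prod_W\det(zI-Q_W)^{m(W)}.
\]
Here $m(V)=1$, because $R(f)=V$ exactly when $f=\emptyset$. The matrix-tree theorem \cite{CK} says that $\det(-Q_W)=\Psi_{V\setminus W}$ for every $W\subsetneq V$. Together with $\det(Q)=0$, it gives $\det(zI-Q)=F_G\,z+O(z^2)$, and in the same way $\det(zI-\cQ)=F_{\cT G}\,z+O(z^2)$. Now compare the coefficients of $z$.
\end{proof}

\section{The case of multiple edges}\label{sec:multiple}

In \cite{BC}, multiple edges are handled by subdividing them. The proof above applies to them as it stands. The formulas defining $L$ and $\cL$ are already written as sums over edges, and one only has to fix an order on parallel edges to break the remaining ties in the algorithm. Theorem~\ref{thm:main} then holds with the same statement.

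\section{Examples}\label{sec:examples}

We compute the sets $R(f)$ for two of the families treated in \cite{BC}. The algorithm is not needed for either.

\subsection{The cycle graph}
Let $V=\mathbb{Z}/n\mathbb{Z}$ with $n\ge3$, with edges $i\to i\pm1$, and let $e_i$ be the edge $i\to i+1$. There are $n$ trees with root $w$, indexed by $0\le k<n$: among the $e_i$, the $k$-th tree contains exactly $e_{w-1},\dots,e_{w-k}$. So $[\{e_{w-j}\},w]$ is the indicator of $k\ge j$, for $1\le j<n$. Together with $[\emptyset,w]$, these functions form a basis of the functions on $T_w$. If the order begins with $\emptyset,\{e_1\},\dots,\{e_n\}$, then $R(\emptyset)=V$, $R(\{e_i\})=V\setminus\{i\}$, and all other $R(f)$ are empty. Therefore
\[
\det(\cL)=\det(L)\prod_{i\in V}\det(L_{V\setminus\{i\}}).
\]

\subsection{Bouquets}
Let $V=\{0,1,\dots,k\}$, with one edge $0\to j$ and $n_j\ge1$ parallel edges $j\to0$ for each $j\ge1$. Number the edges, and order the subsets of $E$ as binary numbers. Call $f$ \emph{reduced}, with support $J\subseteq\{1,\dots,k\}$, if it consists of one edge $j\to0$ for each $j\in J$, never the last of the $n_j$ parallel edges.

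On $T_w$, the indicator of an edge leaving $0$ or $w$ is constant. For any other vertex, the indicators of the edges leaving it have sum $1$ and pairwise products $0$. These relations show that $R(f)=\emptyset$ unless $f$ is reduced. The number of reduced sets with $w\notin J$ is $\prod_{j\neq0,w}n_j=|T_w|$, so all the corresponding functions $[f,w]$ are kept. Thus $R(f)=V\setminus J$ for reduced $f$, and
\[
\det(\cL)=\prod_{J\subseteq\{1,\dots,k\}}\det(L_{V\setminus J})^{\prod_{j\in J}(n_j-1)}.
\]
These are the exponents found for the subdivided bouquet in \cite[Section 6.3]{BC}, where the case $n_1=\dots=n_k=2$ is used to enumerate the spanning forests of the hypercube.

\begin{thebibliography}{9}

\bibitem{AT} V. Anantharam and P. Tsoucas, \emph{A proof of the Markov chain tree theorem}, Statist. Probab. Lett. \textbf{8} (1989), 189--192.

\bibitem{An} C. A. Athanasiadis, \emph{Spectra of some interesting combinatorial matrices related to oriented spanning trees on a directed graph}, J. Algebraic Combin. \textbf{5} (1996), 5--11.

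\bibitem{B} P. Biane, \emph{Polynomials associated with finite Markov chains}, In Memoriam Marc Yor, S\'eminaire de Probabilit\'es XLVII, Springer, 2015.

\bibitem{BC} P. Biane and G. Chapuy, \emph{Laplacian matrices and spanning trees of tree graphs}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 235--261; arXiv:1505.04806.

\bibitem{CK} S. Chaiken and D. J. Kleitman, \emph{Matrix tree theorems}, J. Combin. Theory Ser. A \textbf{24} (1978), 377--381.

\bibitem{CA} S. Chewi and V. Anantharam, \emph{A combinatorial proof of a formula of Biane and Chapuy}, Electron. J. Combin. \textbf{25} (2018), Paper 1.58; arXiv:1705.10925.

\bibitem{D} G. Denham, \emph{Eigenvectors for a random walk on a hyperplane arrangement}, Adv. in Appl. Math. \textbf{48} (2012); arXiv:1010.0232.

\bibitem{VG} A. N. Varchenko and I. M. Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987), 255--270.

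\end{thebibliography}

\end{document}
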